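# On a species-independent bound on the viscosity to entropy density ratio of unitary gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-relativistic gas with many species can have an arbitrarily small ratio $\eta/s$ of shear viscosity to entropy density, because of its entropy of mixing. We show that stability removes this possibility for gases in the unitary limit. We prove that a unitary Fermi gas with $N$ equivalent components collapses if it has $100N$ or more resonant channels, even when there is no Efimov effect. In quantum Boltzmann theory this gives a lower bound on $\eta/s$ that is independent of $N$ and of the channels. Every stable gas has $\eta/s>5.3$ times $\hbar/4\pi k_B$ when its collision rate is below $k_BT/\hbar$, and obeys the Kovtun–Son–Starinets bound for rates up to $2\pi k_BT/\hbar$. We also prove that no unitary Bose gas is stable, whatever its number of components.

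## I. Introduction

The ratio of the shear viscosity to the entropy density measures how close a fluid is to being perfect. Kovtun, Son and Starinets (KSS) [1] were led by holography to conjecture that

$$\frac{\eta}{s}\ge\frac{1}{4\pi}.\tag{1}$$

We use units with $\hbar=k_B=m=1$.

Unitary gases are natural tests of (1), since they are scale invariant and scatter as strongly as s-wave unitarity allows. LeClair [2] combined S-matrix thermodynamics with a mean-free-path estimate of $\eta$. He found minima of $4.7$ times the bound for two-component fermions and $1.3$ times the bound for bosons, and argued that the Bose gas is stable. For the fermions, a later many-body calculation gives about $7$ times the bound [3], and expansion experiments give $\eta/s=0.50\pm0.10$ [4].

These results concern particular gases. The known obstruction to a general bound is the number of species [1,5]. In a dilute gas of $N$ equivalent species the entropy per particle grows like $\ln N$, while $\eta$ can be held fixed. Son [6] objected that the relativistic realization of this example is only metastable, but noted that the example stands in non-relativistic quantum mechanics. Lawrence [7] avoids it by replacing $s$ with another quantity. Here we keep $s$ and ask whether the obstruction exists among stable unitary gases.

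We consider the zero-range models with $N$ components and $K$ resonant channels,

$$H=\int d^3r\Big(\tfrac12\sum_{a=1}^N|\nabla\psi_a|^2-g\sum_{c=1}^KA_c^\dagger A_c\Big),\qquad A_c^\dagger=\frac1{\sqrt2}\sum_{a,b}\Delta^c_{ab}\psi_a^\dagger\psi_b^\dagger .\tag{2}$$

The matrices $\Delta^c$ are antisymmetric for fermions and symmetric for bosons. They are arbitrary apart from the conditions

$$\operatorname{tr}\Delta^{c\dagger}\Delta^{e}=\delta_{ce},\qquad \sum_c\Delta^c\Delta^{c\dagger}=\sum_c\Delta^{c\dagger}\Delta^c=d\,\mathbb 1,\qquad d=\frac KN .\tag{3}$$

The second condition says that the components are equivalent. It holds, for example, whenever a symmetry acts irreducibly on them. The usual Fermi gas has $d=1/2$, and the $SU(N)$ gas has $d=(N-1)/2$.

Goto [8] recently proved that the two-component gas is stable for all particle numbers. The $SU(N)$ gases with $N\ge3$ collapse through the three-body effect of Thomas and Efimov [9], and approximate many-body treatments also find instabilities for several components [10]. However, Section II exhibits gases with arbitrarily large $d$ and no Efimov effect, so the three-body problem does not settle the question.

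Our first result is that every stable unitary Fermi gas has

$$d<100,\tag{4}$$

whatever $N$ and the $\Delta^c$ may be. This is a theorem about the Hamiltonian and involves no approximation.

Our second result concerns the quantum Boltzmann equation with the two-body cross section, at equal chemical potentials. At all temperatures and densities, a stable gas has

$$\frac\eta s\ge\frac{0.36}{d}>0.0036 .\tag{5}$$

Moreover, let $\Gamma$ be the classical collision rate per particle at the given density and temperature, and let $\epsilon=\Gamma/T$. Then

$$\frac\eta s>\frac{3.56}{\epsilon\,[\,8.4+\ln(1/\epsilon)\,]}\qquad(\epsilon\le2\pi).\tag{6}$$

The right side exceeds $5.3/4\pi$ for $\epsilon\le1$, and exceeds $1/4\pi$ for $\epsilon\le2\pi$. Kinetic theory is controlled when $\epsilon\ll1$, which is the regime of the counterexamples [5]. The range of (6) contains this regime and extends to the Planckian rate.

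## II. S-matrix, resonant channels and stability

With a cutoff $\Lambda$ on the relative momentum $k$, the scattering amplitude in each channel is $[4\pi(1/g-\Lambda/2\pi^2)-ik]^{-1}$. The unitary limit is

$$g=2\pi^2/\Lambda,\qquad\Lambda\to\infty,$$

where $S=-1$. A pair of identical particles in a resonant channel has cross section $8\pi/k^2$, and an unpolarized pair is resonant with probability $K/N^2$. The mean cross section is therefore

$$\sigma=\frac{8\pi d}{Nk^2}.\tag{7}$$

In this limit a wave function behaves as $\sum_c\Delta^c\xi_c/4\pi r$ when two particles approach to a distance $r$. The amplitude $\xi_c(\mathbf r)$ depends on the position of the pair and is a state of the remaining particles. The energy is

$$\mathcal E=\lim_{\Lambda\to\infty}\Big\{\langle\Psi,H_0\Psi\rangle+\sum_c\int d^3r\,\Big[\frac{\|\xi_c\|^2}{g}-2\operatorname{Re}\langle\xi_c,A_c\Psi\rangle\Big]\Big\},\tag{8}$$

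where the kinetic energy $H_0$ and the $A_c$ are cut off at $\Lambda$. At finite $\Lambda$, the minimum of the bracket over $\xi$ is $\langle H\rangle$.

Equation (8) is the standard Skornyakov–Ter-Martirosyan form [8,11]. We allow several pairs to be singular at once. Such states lie in the closure of the usual domain, because a double coincidence behaves like a point in two dimensions and can be cut out logarithmically at arbitrarily small cost.

We call the gas *stable* if $\mathcal E\ge0$ for every particle number. If one state has $\mathcal E<0$, shrinking it sends its energy to $-\infty$, and the gas collapses. Stable gases exist for every even $N$: take $N/2$ independent copies of the gas in [8].

For three particles, the integral equation is that of identical bosons with the exchange term multiplied, up to a sign, by the block matrix $(\Delta^e\Delta^{c\dagger})_{ce}$ [12]. Efimov's equation for an eigenvalue $\lambda$ of this matrix is

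$$s_0\cosh(\pi s_0/2)=(8\lambda/\sqrt3)\sinh(\pi s_0/6).$$

There is no Efimov effect if the matrix has norm less than $3\sqrt3/4\pi\approx0.41$.

This condition does not bound $d$. Take $\Delta^c=\gamma^c\mathcal C/2$, with $\gamma^c$ the five $SO(5)$ Dirac matrices and $\mathcal C$ the charge conjugation matrix. The exchange matrix is $(2\delta_{ce}-\gamma^c\gamma^e)/4$. Since $(\gamma^c\gamma^e)_{ce}$ is five times a projector, its eigenvalues are $1/2$ and $-3/4$. The $j$-fold tensor products of these $\Delta^c$ satisfy (3), with

$$N=4^j,\qquad d=(5/4)^j,\qquad\text{exchange norm }(3/4)^j .$$

For odd $j\ge5$ they define Fermi gases with no Efimov effect and with $d\to\infty$.

## III. Thermodynamics at the quantum critical point

The equilibrium states of the Boltzmann equation have the ideal gas density and entropy. Let $x=\mu/T$, $\lambda_T=\sqrt{2\pi/T}$ and $F_j(x)=-\mathrm{Li}_j(-e^x)$. Then

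$$q\equiv\frac{n\lambda_T^3}{N}=F_{3/2},\qquad \hat s\equiv\frac{s\lambda_T^3}{N}=\tfrac52F_{5/2}-xF_{3/2}.\tag{9}$$

The viscosity will involve the scaling function

$$R(x)=\Big(\frac{F_{5/2}}{F_{3/2}}\Big)^{3/2}\Big(\frac{F_{3/2}}{F_{1/2}}\Big)^{1/2}.\tag{10}$$

We need two bounds on $\hat s/R$.

The quantity $(j+1)F_{j+1}/F_j$ is the mean of $t>0$ under the weight $t^j/\cosh^2\frac{t-x}2$. The second factor is log-concave and symmetric about $x$, so this mean increases with $x$ and exceeds $x$. Also $F_{j+1}/F_j\to1$ as $x\to-\infty$. Hence $R$ is increasing, $R\ge F_{5/2}/F_{3/2}\ge1$, and $R\ge0.2x^2$ for $x>0$. Since $q\le e^x$, this gives

$$\hat s\le R\,q\,\big[\tfrac52+\ln_+(1/q)\big],\tag{11}$$

where $\ln_+=\max(\ln,0)$.

Next write $\hat s=\frac2{\sqrt\pi}\int_0^\infty\sqrt t\,h(t-x)\,dt$, where $h(y)$ is the entropy of a fermion level at energy $\mu+Ty$. This shows that $\hat s$ is increasing. Using $\int h=\pi^2/3$ and $\int_0^\infty yh=9\zeta(3)/4$, the Cauchy–Schwarz inequality gives $\hat s\le3.72\sqrt{x+0.83}$ for $x\ge0$. The tabulated Fermi integrals [13] give the following values.

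| $x$ | $F_{1/2}$ | $F_{3/2}$ | $F_{5/2}$ | $\hat s$ | $R$ |
|---|---|---|---|---|---|
| 0 | 0.6049 | 0.7651 | 0.8672 | 2.168 | 1.357 |
| 1 | 1.0271 | 1.5756 | 2.0023 | 3.430 | 1.774 |
| 2 | 1.4643 | 2.8237 | 4.1654 | 4.766 | 2.488 |
| 3 | 1.8535 | 4.4875 | 7.7886 | 6.009 | 3.558 |

On $(-\infty,0]$ and on each unit interval up to $x=4$, divide the bound on $\hat s$ at the right end by $R$ at the left end. For $x\ge4$ use $R\ge0.2x^2$. In every case

$$\hat s\le2.7\,R.\tag{12}$$

## IV. Collapse at the quantum critical point

### A. Fermionic case

We assume $d\ge100$ and construct a state with $\mathcal E<0$.

The starting point is one particle of each species in a common orbital. This state gains no interaction energy, because $g\to0$, so pairs must be promoted to short-distance wave functions. The difficulty is to control their Pauli repulsion uniformly in $N$. We put the promoted pairs in a mixture of BCS states, whose energy is explicit. We then entangle that mixture with the holes left in the orbital.

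**The orbital and the pair function.** Take

$$u(\mathbf r)=\Big(\frac3{2\pi}\Big)^{3/2}\prod_{j=1}^3\frac{\sin^2r_j}{r_j^2},\qquad w\equiv\int u^4=\Big(\frac{151}{140\pi}\Big)^3=0.040467 .\tag{13}$$

This orbital is normalized and has kinetic energy $3/5$. Its Fourier transform is non-negative and supported in the cube $|p_j|\le2$. We call the modes outside this cube *hard*.

Set $v=\tau u^2$. Define a real symmetric pair function of total momentum $\mathbf Q$ and relative momentum $\mathbf k$ by

$$\hat\phi(\mathbf Q,\mathbf k)=\hat v(\mathbf Q)\,\frac{\theta(k-\kappa)}{k^2},\qquad \tau=\frac{20}d,\qquad\kappa=\frac d4 .\tag{14}$$

On its support $Q/2\le\sqrt{12}$ and $k\ge25$, so both particles are hard. Its squared norm is

$$\delta=\frac{\tau^2w}{2\pi^2\kappa},\qquad\frac{3.28}{d^3}<\delta<\frac{3.281}{d^3}.\tag{15}$$

By Schur's test, a kernel $\hat v(\mathbf Q)c(\mathbf k)$ has operator norm at most $v(0)\sup|c|$, and $v(0)<2.2/d$. In particular $\|\phi\|_{\rm op}^2\le v(0)^2/\kappa^4<4\times10^{-4}\delta$.

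**The BCS mixture.** Let $\mathcal F$ be the Fock space of the hard modes together with $N$ auxiliary fermion modes $h_a$. Define $C_c^\dagger=B_c^\dagger+\sqrt\delta\,L_c^\dagger$, where

$$B_c^\dagger=\frac1{\sqrt2}\sum_{a,b}\Delta^c_{ab}\iint\phi(\mathbf r,\mathbf r')\,\psi^\dagger_a(\mathbf r)\psi^\dagger_b(\mathbf r'),\qquad L_c^\dagger=\frac1{\sqrt2}\sum_{a,b}\Delta^c_{ab}\,h_a^\dagger h_b^\dagger .\tag{16}$$

The kernel of $C_c^\dagger$ is $\Delta^c\otimes\Phi$, with $\Phi=\phi\oplus\sqrt\delta$. The eigenvalues $t_j$ of $\Phi$ obey

$$\sum t_j^2=2\delta,\qquad\sum t_j^4\le1.0004\,\delta^2,\qquad\sum t_j^6\le1.0001\,\delta^3 .\tag{17}$$

For $z\in\mathbb C^K$ let

$$|z\rangle=\exp\Big(\sum_c z_cC_c^\dagger\Big)|0\rangle,\qquad M=\sum_c z_c\Delta^c,\qquad Z=\sqrt2\,M\otimes\Phi .$$

This BCS state has $\langle z|z\rangle=\det(1+ZZ^\dagger)^{1/2}$. Its normal and anomalous density matrices are

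$$\gamma=\frac{ZZ^\dagger}{1+ZZ^\dagger},\qquad\alpha=(1-\gamma)Z .\tag{18}$$

Let $\mathbb E$ denote the average with weight $e^{-|z|^2}\langle z|z\rangle$, and let $\rho$ be the corresponding mixture of the normalized states. The weight equals $e^{-(1-2\delta)|z|^2}e^{-U}$, where

$$U=\tfrac12\operatorname{Tr}\big[ZZ^\dagger-\ln(1+ZZ^\dagger)\big].$$

The function $t^2-\ln(1+t^2)$ is even and convex, and $Z$ is linear in $z$. Hence $U$ is even and convex in $z$.

We now use Hargé's inequality [14]: multiplying a centered Gaussian measure by an even log-concave function, and renormalizing, cannot increase the mean of a convex function. For a standard Gaussian, Wick's theorem and (3) give $\operatorname{tr}(MM^\dagger)^2$ the mean $2Kd$. Therefore

$$\mathbb E|z|^2\le1.00001\,K,\qquad\mathbb E\operatorname{tr}(MM^\dagger)^2\le2.0001\,Kd .\tag{19}$$

**The energy of the hard modes.** The singular amplitude of $|z\rangle$ is $z_cv(\mathbf r)|z\rangle$. With $\omega=p^2/2$, the hard modes of the normalized state contribute to (8) the energy

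$$\mathcal E_z=\operatorname{Tr}\omega\gamma-\sqrt2\operatorname{Re}\operatorname{Tr}(M\otimes v)^\dagger\alpha+\frac{|z|^2\tau^2w}{g}.\tag{20}$$

Insert $\gamma=ZZ^\dagger-\gamma ZZ^\dagger$ and $\alpha=Z-\gamma Z$. The terms quadratic in $z$ are

$$|z|^2\int\frac{d^3Q}{(2\pi)^3}|\hat v|^2\Big[\frac\Lambda{2\pi^2}+\int_{\kappa<k<\Lambda}\frac{d^3k}{(2\pi)^3}\Big(\frac{k^2+Q^2/4}{k^4}-\frac2{k^2}\Big)\Big]\le|z|^2\,\frac{\tau^2w}{2\pi^2}\Big(\kappa+\frac{12}\kappa\Big).$$

Cutting off the particle momentum instead of $k$ makes no difference in the limit, since the leading shift is odd in $\mathbf k$.

Two terms remain. The first, $-\operatorname{Tr}\omega\gamma ZZ^\dagger$, is negative. The second is $\sqrt2\operatorname{Re}\operatorname{Tr}(M\otimes v)^\dagger\gamma Z$. In the eigenbasis of $\phi$ it is at most $4v(0)\delta^{3/2}\operatorname{tr}(MM^\dagger)^2$. Using (19) and $d\ge100$,

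$$\mathbb E\,\mathcal E_z\le N\Big[1.00001\,\frac{50w}{\pi^2}\Big(1+\frac{192}{d^2}\Big)+2\times10^{-5}\Big]<0.209\,N .\tag{21}$$

**The trial state.** Let $\mathcal A$ be the space of holomorphic functions of $z$ with weight $e^{-|z|^2}$. On it, $z_c$ and $\partial_c$ act as bosonic creation and annihilation operators. After normalization, the function $z\mapsto|z\rangle$ is a unit vector $\Omega\in\mathcal F\otimes\mathcal A$. Its reduced state on $\mathcal F$ is $\rho$, and

$$\partial_c\Omega=C_c^\dagger\Omega .\tag{22}$$

Write its Schmidt decomposition as $\Omega=\sum_i\sqrt{p_i}\,e_i\otimes P_i$ with $p_i>0$. Let $\bar{\mathcal F}$ be a complex conjugate copy of $\mathcal F$. Choose an isometry $W$ on $\mathcal A$ with $WP_i=\bar e_i$, enlarging the target by a spectator factor if necessary. Then

$$\Psi=W\Omega=\sum_i\sqrt{p_i}\;e_i\otimes\bar e_i\tag{23}$$

is the thermofield double [15] of $\rho$.

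We read $\Psi$ as a state of the gas in the following way.

- The hard modes of $\mathcal F$ are the physical hard modes.
- The modes $\bar h_a$ of $\bar{\mathcal F}$ are holes in the filled orbital: $\bar h_a^\dagger=i\int u\,\psi_a$. The other modes in the cube are empty.
- All remaining degrees of freedom are traced out.

Each group of modes has even occupation, so no fermionic signs arise between the groups.

With this identification, the part of $A_c(\mathbf r)$ that acts only on the orbital is $u^2\bar L_c^\dagger$. The part that removes one hard particle does not contribute to (8), by parity.

Since $W$ does not act on $\mathcal F$, the singular amplitude is $\xi_c=v\,Wz_c\Omega$, and the hard modes contribute exactly $\mathbb E\,\mathcal E_z$. The orbital holds at most $N$ particles. Hence

$$\mathcal E\le\tfrac35N+\mathbb E\,\mathcal E_z-2\tau wG,\qquad G=\operatorname{Re}\sum_c\langle Wz_c\Omega,\bar L_c^\dagger\Psi\rangle .\tag{24}$$

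**The overlap $G$.** Consider three vectors carrying a channel index,

$$\mathbf a=(Wz_c\Omega)_c,\qquad\mathbf b=(\bar C_c^\dagger\Psi)_c,\qquad\boldsymbol\ell=(\bar L_c^\dagger\Psi)_c .$$

Then $G=\operatorname{Re}\langle\mathbf a,\boldsymbol\ell\rangle$. We bound the angles from $\mathbf b$ to $\mathbf a$ and to $\boldsymbol\ell$.

Define

$$X_+=\sum_c\operatorname{Tr}\rho\,C_cC_c^\dagger=\|\mathbf b\|^2,\qquad X_-=\sum_c\operatorname{Tr}\rho\,C_c^\dagger C_c .$$

By (22), $X_+$ is the mean number of pairs, $\frac12\mathbb E\operatorname{Tr}\gamma$. Also $\|\mathbf a\|^2=\mathbb E|z|^2=K+X_+$. From $\gamma\ge ZZ^\dagger-(ZZ^\dagger)^2$, together with (17) and (19),

$$X_+\ge2\delta K\,(1-2.001\,d\delta)\ge0.9993\times2\delta K .\tag{25}$$

For a pair operator $C^\dagger$ with kernel $Y$, Wick's theorem in a BCS state gives

$$\langle C^\dagger C\rangle=\tfrac12|\operatorname{Tr}Y^\dagger\alpha|^2+\operatorname{Tr}Y^\dagger\gamma Y\gamma^T .\tag{26}$$

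The same formula with $\gamma\to1-\gamma$ gives $\langle CC^\dagger\rangle$.

The kernels $\Delta^c\otimes\Phi$ are orthogonal, and $\alpha\alpha^\dagger\le\gamma$. By Bessel's inequality, the first term of (26) summed over $c$ is at most $\delta\operatorname{Tr}\gamma$.

For the second term, $\gamma$ is block diagonal in the eigenbasis of $\Phi$, with blocks $\gamma_j\le2t_j^2MM^\dagger$. The Cauchy–Schwarz inequality and (3) give

$$\sum_c\operatorname{tr}\Delta^{c\dagger}\gamma_j\Delta^c\gamma_j^T\le d\operatorname{tr}\gamma_j^2\le4d\,t_j^4\operatorname{tr}(MM^\dagger)^2 .$$

Multiplying by $t_j^2$, summing and averaging,

$$X_-\le2\delta X_++8.002\,d^2\delta^3K .\tag{27}$$

Now take the component of (22) along $e_j\otimes P_i$:

$$\sqrt{p_j}\,\langle P_i,\partial_cP_j\rangle=\sqrt{p_i}\,\langle e_j,C_c^\dagger e_i\rangle .$$

Put $m_{cij}=p_i|\langle e_j,C_c^\dagger e_i\rangle|^2$. Equation (22) also shows that $C_c^\dagger e_i$ lies in the span of the $e_j$. Thus $\sum m_{cij}=X_+$, while $\sum m_{cij}\,p_j/p_i\le X_-$. Jensen's inequality for the function $y^{-1/2}$ then gives

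$$\langle\mathbf a,\mathbf b\rangle=\sum_{c,i,j}m_{cij}\Big(\frac{p_j}{p_i}\Big)^{-1/2}\ge\frac{X_+^{3/2}}{X_-^{1/2}}.\tag{28}$$

This is the key step, because it requires no knowledge of the individual $p_i$.

Let $\theta_1$ be the angle between $\mathbf a$ and $\mathbf b$. Since $d^2\delta<0.03281$, Eqs. (25), (27) and (28) give

$$\frac1{\cos^2\theta_1}\le\frac{\|\mathbf a\|^2X_-}{X_+^2}\le1.00001\Big(\frac1{0.9993}+\frac{8.002\,d^2\delta}{4\,(0.9993)^2}\Big)<1.0665 .$$

Hence $\theta_1<14.5^\circ$.

Let $\theta_2$ be the angle between $\mathbf b$ and $\boldsymbol\ell$. Applying Wick's theorem and Bessel's inequality to the $B_c$,

$$\|\mathbf b-\sqrt\delta\,\boldsymbol\ell\|^2=\sum_c\operatorname{Tr}\rho\,B_cB_c^\dagger\le\delta(X_++K)<0.5004\,\|\mathbf b\|^2 .$$

So $\theta_2$ is acute and $\sin^2\theta_2<0.5004$, which gives $\theta_2<45.1^\circ$.

Finally, $\sum_c[L_c,L_c^\dagger]=K-2d\sum_ah_a^\dagger h_a$. Hence $\|\boldsymbol\ell\|^2\ge K-4d\delta\,\mathbb E|z|^2>0.9986K$. The triangle inequality for angles yields

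$$G\ge\|\mathbf a\|\,\|\boldsymbol\ell\|\cos59.6^\circ>0.505\,K .\tag{29}$$

**The total energy.** Since $2\tau w\times0.505K=20.2\,wN>0.817N$, Eqs. (21), (24) and (29) give

$$\mathcal E<(0.6+0.209-0.817)\,N=-0.008\,N .\tag{30}$$

The energy (8) is linear in the density matrix and diagonal in the particle number. The divergent terms in (20) cancel separately for each number of pairs. What remains grows at most polynomially with that number, whose distribution decays exponentially, so the limit $\Lambda\to\infty$ can be taken term by term. Some pure state of definite particle number therefore has negative energy. This proves (4).

The scales of this state do not depend on $\Lambda$, so the collapse is not an effect of the cutoff. Exact equivalence of the components is also inessential here. If only $\sum_c\Delta^c\Delta^{c\dagger}\le d_1\mathbb 1$ is assumed, the same estimates give collapse whenever $d^3\ge100\,d_1^2$.

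### B. Bosonic case

For bosons a single promoted pair is enough. Since $\Delta^1$ is symmetric and non-zero, there is a unit spinor $\chi$ with $p=\sum\bar\Delta^1_{ab}\chi_a\chi_b>0$. Let $|\zeta\rangle$ be the coherent state of the mode $u\chi$ with real amplitude $\zeta$.

Take $\Psi=(1+B_1^\dagger)|\zeta\rangle$, with $\tau$ and $\kappa$ now free parameters. Then $\xi_1=v|\zeta\rangle$, and (8) gives

$$\mathcal E=\tfrac35(1+\delta)\,\zeta^2-\sqrt2\,p\,\tau w\,\zeta^2+\mathcal E_0,$$

where the finite two-body energy $\mathcal E_0$ does not depend on $\zeta$. Choose $\tau=1/pw$, and take $\kappa$ large enough that the pair is hard and $\delta\le1$. Since $\sqrt2>6/5$, the energy is negative for large $\zeta$.

Thus every unitary Bose gas collapses. For $N=1$ this is Thomas's result [9], but the argument also covers gases with no Efimov effect, such as the tensor products of Section II with even $j\ge4$. The value $1.3$ found in [2] can therefore describe at most a metastable state.

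## V. Viscosity to entropy density ratio

By (3), a distribution proportional to the identity in the component index remains so under collisions. Its occupation numbers obey

$$(\partial_t+\mathbf p_1\cdot\nabla)f_1=\int_2\frac{16\pi d}{k}\,\big\langle f_3f_4(1-f_1)(1-f_2)-f_1f_2(1-f_3)(1-f_4)\big\rangle .\tag{31}$$

Here $\int_i=\int d^3p_i/(2\pi)^3$, the brackets average over the direction of the outgoing relative momentum $\mathbf k'$, and $16\pi d/k=N\cdot2k\sigma$ by (7).

Write $f'=f(1-f)$. The viscosity of (31) is given by the standard variational principle [16],

$$\eta=\frac NT\max_\chi\frac{\big(\int f'\chi\,p_xp_y\big)^2}{\mathcal D[\chi]},\tag{32}$$

$$\mathcal D[\chi]=\frac14\int_1\!\int_2\frac{16\pi d}k\big\langle f_1f_2(1-f_3)(1-f_4)(\chi_1+\chi_2-\chi_3-\chi_4)^2\big\rangle .$$

We take $\chi=p_xp_y$, so the last factor is $4(k_xk_y-k'_xk'_y)^2$. Averaging over rigid rotations turns it into $\frac45k^4\sin^2\vartheta$, where $\vartheta$ is the scattering angle. Detailed balance gives

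$$f_1f_2(1-f_3)(1-f_4)=\sqrt{f'_1f'_2f'_3f'_4}\le\tfrac12(f'_1f'_2+f'_3f'_4).$$

The two terms contribute equally, and $\langle\sin^2\vartheta\rangle=2/3$. Therefore

$$\mathcal D\le\frac{32\pi d}{15}\int_1\!\int_2f'_1f'_2\,k^3 .$$

The moments of $f'$ are

$$\int f'\,(1,\;p^2,\;p^4)=\lambda_T^{-3}\,(F_{1/2},\;3TF_{3/2},\;15T^2F_{5/2}).$$

With $k=|\mathbf p_1-\mathbf p_2|/2$ they give

$$\lambda_T^6\int_1\!\int_2f'_1f'_2\,k^2=\tfrac32TF_{1/2}F_{3/2},$$

$$\lambda_T^6\int_1\!\int_2f'_1f'_2\,k^4=\tfrac{15}8T^2\big(F_{1/2}F_{5/2}+F_{3/2}^2\big)\le\tfrac{15}4T^2F_{3/2}F_{5/2}.$$

The $k^3$ moment is at most the geometric mean of these two. The integral in the numerator of (32) equals $T^2F_{5/2}\lambda_T^{-3}$. Hence, at every temperature and density,

$$\eta\ge\frac{\sqrt{5\pi}}4\,\frac{N}{d\,\lambda_T^3}\,R(x).\tag{33}$$

For $N=2$ and $d=1/2$ at high temperature, this is $5\%$ below the known value $15T^{3/2}/32\sqrt\pi$ [16].

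Combining (33) with (12) gives $\eta/s\ge0.36/d$, and (4) then gives (5). In particular, (1) holds at all temperatures whenever $d\le4.5$. For the two-component gas the bound is $9$ times $1/4\pi$. This value belongs to Eq. (31). Near the superfluid transition the medium enhances the scattering, and the results of [3,4] are lower.

The classical collision rate is the Maxwell average $\Gamma=n\langle2k\sigma\rangle$. Using (7) and $\langle1/k\rangle=2/\sqrt{\pi T}$,

$$\epsilon=\frac\Gamma T=\frac{8\sqrt2}\pi\,d\,q .$$

Combining (33) with (11) now gives

$$\frac\eta s\ge\frac{2\sqrt{10/\pi}}{\epsilon\,\big[\frac52+\ln_+(8\sqrt2\,d/\pi\epsilon)\big]}.\tag{34}$$

The number of species has dropped out, and only $d$ remains. Inserting $d<100$ proves (6).

Stability is essential in this last step. The viscosity of (31) is exactly $N/d\lambda_T^3$ times a function of $x$, which has a finite limit for a dilute gas. At fixed $\epsilon$, however small, $\eta/s$ therefore falls like $1/\ln d$ as $d\to\infty$. The gases of Section II would thus violate (1) by any factor in a controlled kinetic regime, with no Efimov effect to warn of an instability. By (30), all those with $d\ge100$ collapse.

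## VI. Conclusions

We have shown that the many-species counterexample to the viscosity bound cannot be built from stable unitary gases with equivalent components. Such a gas must be fermionic and must have fewer than $100$ resonant channels per component. Adding species then dilutes the cross section, and the gain in mixing entropy cannot make $\eta/s$ small. In quantum Boltzmann theory, all these gases have $\eta/s>5.3/4\pi$ for $\Gamma\le T$, obey the KSS bound for $\Gamma\le2\pi T$, and obey a species-independent bound at every temperature.

Two questions remain open. The constant $100$ is surely not optimal, and lowering it to $4.5$ would give the KSS value at all temperatures in kinetic theory. Also, while the collapse theorem is exact, the viscosity bounds rest on Eq. (31), and we have not bounded the Kubo viscosity in the strongly correlated regime.
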